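\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\LP{LP}
\def\GL{\mathrm{GL}}
\def\Gr{\mathrm{Gr}}
\def\fx{\mathfrak x}
\def\pair#1#2{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\title{Generic Hodge points and dimensions of Kisin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We extend Caruso's dimension estimates for Kisin varieties to reductive groups and arbitrary $\varphi$-modules. For generic tame $\varphi$-modules and groups of self-dual type, we prove an exact dimension formula in terms of the quantum Bruhat graph.
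\end{abstract}

\section{Introduction}
Kisin varieties parametrize the lattices of a given Hodge type in an \'etale $\varphi$-module. Kisin \cite{Kis09} introduced them to study flat deformation rings, and Pappas-Rapoport \cite{PR09} gave the group-theoretic definition. They resemble affine Deligne-Lusztig varieties, but their dimensions are much less understood. In this paper, we compute these dimensions up to a bounded error, and in many cases exactly.

Let $k$ be an algebraically closed field, $L=k((u))$ and $p\geq 2$ an integer. Let $G$ be a connected reductive group and $\sigma$ a finite order automorphism preserving a Borel pair $T\subseteq B$. Composing $\sigma$ with $u\mapsto u^p$ gives an endomorphism $\varphi$ of $G(L)$. Put $K=G(k[[u]])$. For $b\in G(L)$ and a dominant cocharacter $\mu$, the \emph{Kisin variety} and the \emph{closed Kisin variety} are
\[
C_\mu(b)=\{gK\in G(L)/K\mid g^{-1}b\varphi(g)\in Ku^\mu K\},\qquad
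C_{\preceq\mu}(b)=\bigcup_{\mu'\preceq\mu}C_{\mu'}(b).
\]
They are empty unless the classes of $\mu$ and $b$ in $\pi_1(G)$ agree modulo $(p\sigma-1)\pi_1(G)$. If the classes agree, we call $\mu$ \emph{compatible} with $b$. We call $b$ \emph{tame} if some $\varphi$-conjugate $g^{-1}b\varphi(g)$ normalizes $T$.

For $\varphi$-modules of rank two, the dimensions were studied by Hellmann \cite{Hel09} and Imai \cite{Ima11}. Chen-Nie \cite{CN22} studied connectedness for simple $\varphi$-modules by intersecting with Iwahori orbits. The strongest dimension result in higher rank that we know of is due to Caruso \cite{Car17}. For $G=\GL_n$, $b=1$ and $p$ above a bound quadratic in $n$, he computed the dimensions up to a bounded error. He conjectured that such estimates extend to arbitrary $\varphi$-modules and to arbitrary reductive groups. This is the problem we address.

Write $t^*=-w_0t$. The lattices in position $t$ form a family of dimension $\pair{2\rho}t$, and their Hodge points are roughly bounded by $p\sigma t+t^*$. This suggests the dimension $\pair{2\rho}\mu/(p+1)$, but only if the solution $t$ of $p\sigma t+t^*=\mu$ is dominant. Already for $\GL_3$, this regularity condition fails on an open subcone of the dominant cone.

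Schremmer \cite{Sch22} removed a similar condition from the computation of generic Newton points. He attaches to every element $v$ of the Weyl group $W$ a linear expression, corrected by a weight in the quantum Bruhat graph. Each $v$ gives a valid bound. Unless $v$ satisfies a positivity condition, it can be \emph{adjusted} by a reflection without weakening the bound, and the best bound is attained. We use a similar adjustment argument in one step of our lower bound for $\dim C_\mu(b)$, and quantum Bruhat weights in our exact formula.

Let $\Phi$ be the root system and $h$ the largest Coxeter number of its components. Define
\begin{equation}\label{eq:d}
d(\mu)=\min_{w\in W}\,(p-1)\sum_{j\geq1}p^{-j}\pair{\rho}{\mu+(w\sigma^{-1})^j\mu}.
\end{equation}
For $\GL_n$ with $\sigma=1$, this is Caruso's function.

\begin{theorem}[Cf.\ Section~\ref{sec:open}]\label{thm:open}
For each $b\in G(L)$ there is a constant $c$ such that the following hold for all dominant $\mu$.
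\begin{enumerate}[(a)]
\item We have $\dim C_\mu(b)\leq \pair{2\rho}\mu/(p+1)+c$.
\item If $p\geq h$, then $\dim C_\mu(b)\leq d(\mu)+c$.
\item Suppose that $p\geq h$ and that $b$ is $\varphi$-conjugate to an element of $B(L)$. If $\mu$ is compatible with $b$ and $\pair\alpha\mu\geq c$ for all simple roots $\alpha$, then $\dim C_\mu(b)\geq d(\mu)-c$.
\end{enumerate}
If $b$ is tame, then (a) and (b) hold with $c=\#\Phi$.
\end{theorem}

Part (c) is false without some hypothesis on $b$, see Example~\ref{ex:empty}. For closed Kisin varieties, we need neither a hypothesis on $b$ nor regularity of $\mu$. Let $V$ be the real coweight space of the adjoint group, and put
\[
D(\mu)=\max\{\pair{2\rho}t\mid t\in V\text{ dominant},\ p\sigma t+t^*\leq\mu\}.
\]
We say that $(G,\sigma)$ is of \emph{self-dual type} if $\sigma=-w_0$ on $V$. Examples are $\mathrm{GSp}_{2n}$ and $\mathrm{SO}_{2n+1}$ with $\sigma=1$, and $\GL_n$ with its outer automorphism. In that case, $D(\mu)=\pair{2\rho}\mu/(p+1)$.

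\begin{theorem}[Cf.\ Section~\ref{sec:closed}]\label{thm:closed}
Let $\Phi$ be irreducible. Assume that $(G,\sigma)$ is of self-dual type, or that $p\omega-2\rho$ is non-negative on the dominant cone for each fundamental weight $\omega$. For each $b\in G(L)$ there is a constant $c$ such that
\[
\lvert\dim C_{\preceq\mu}(b)-D(\mu)\rvert\leq c
\]
whenever $C_{\preceq\mu}(b)\neq\emptyset$. The variety is non-empty for all compatible $\mu$ with $D(\mu)\geq c$. If $b$ is tame, then $c$ can be chosen to depend only on $\Phi$.
\end{theorem}

For $\GL_n$, the condition on $p$ means $p\geq n(n-1)$. We also get a bound in Kisin's original setting that is uniform in the Galois representation.

\begin{corollary}[Cf.\ Section~\ref{sec:flat}]\label{cor:flat}
Let $p$ be an odd prime and $F/\mathbb Q_p$ a finite extension of residue degree $f$. For every continuous representation $\mathrm{Gal}(\overline F/F)\to\GL_n(\overline{\mathbb F}_p)$, the moduli space of finite flat models has dimension at most
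\[
\Bigl\lfloor\frac{n^2}4\Bigr\rfloor\frac{[F:\mathbb Q_p]}{p+1}+fn(n-1).
\]
The coefficient of $[F:\mathbb Q_p]$ is optimal.
\end{corollary}

To state the exact formula, let $b\in N_G(T)(L)$ have image $wu^\tau$ in the extended affine Weyl group. Let $\fx_b\in V$ be the fixed point of $x\mapsto w(\tau+p\sigma x)$. For $N>0$, we call $b$ \emph{$N$-generic} if $\fx_b$ lies in the base alcove and, for each root $\alpha$, the distance from $\pair\alpha{\fx_b}$ to $\mathbb Z$ is at least $N/(p+1)$. Given $\lambda\in X_*(T)$, choose $v\in W$ such that $v^{-1}(\lambda-\fx_b)$ is dominant, and put $\lambda^+=v^{-1}\lambda$. Define
\begin{align*}
\ell(\lambda)&=\pair{2\rho}{\lambda^+}-\ell(vw_0),\\
\delta_b(\lambda)&=p\sigma\lambda^++(\lambda^+)^*+\sigma(v)^{-1}\tau-\wt\bigl(vw_0\Rightarrow w\sigma(v)\bigr),
\end{align*}
where $\wt$ is the weight function of the quantum Bruhat graph. These turn out to be the dimension and the \emph{generic Hodge point} of the Iwahori orbit of $u^\lambda K$.

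\begin{theorem}[Cf.\ Section~\ref{sec:exact}]\label{thm:exact}
Let $\Phi$ be irreducible and $(G,\sigma)$ of self-dual type. There is a constant $N$, depending only on $\Phi$, such that for every $N$-generic $b$ and every dominant $\mu$,
\[
\dim C_{\preceq\mu}(b)=\max\{\ell(\lambda)\mid\lambda\in X_*(T),\ \delta_b(\lambda)\preceq\mu\}.
\]
\end{theorem}

Here $\dim\emptyset=\max\emptyset=-\infty$. For regular $\mu$, Corollary~\ref{cor:floor} evaluates the maximum. We do not obtain an exact formula for $\GL_n$ with $\sigma=1$ and $n\geq3$.

Section~\ref{sec:gr} collects the geometry of the affine Grassmannian that we need. Section~\ref{sec:phi} removes $\varphi$ from the dimension problem and introduces positive elements. The last two sections prove the results above.

\section{The affine Grassmannian}\label{sec:gr}
\subsection{Group-theoretic setup}
We take $G$ split over the prime field of $k$, with $T$, $B$ and $\sigma$ defined over that field. As in \cite{Car17}, we allow an action on coefficients. Thus $\varphi$ is the composition of $\sigma$ with the map induced by $\sum a_iu^i\mapsto\sum a_i^qu^{pi}$, where $q$ is $1$ or a power of a positive characteristic of $k$.

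Write $\mathcal O=k[[u]]$, and let $K_n$ be the kernel of $K\to G(\mathcal O/u^n)$. Let $U$ be the unipotent radical of $B$, and $U^-$ that of the opposite Borel subgroup $B^-$. Let $I\subseteq K$ be the preimage of $B^-(k)$. The indicator function of the positive roots is denoted $\Phi^+$, and $Q^\vee$ is the coroot lattice.

We use the same letter for a cocharacter and its image in $V$, and we regard fundamental weights as linear forms on $V$. The dominant conjugate of $x$ is $x^+$. We write $x\leq x'$ if $x'-x\in V$ is a non-negative combination of positive coroots. For dominant cocharacters, $\mu\preceq\mu'$ means that $\mu\leq\mu'$ and $\mu'-\mu\in Q^\vee$.

The space $V$ is an apartment of the reduced building of $G(L)$, on which $u^\lambda$ acts as translation by $\lambda$. The group $I$ fixes the base alcove
\[
\mathfrak a=\{x\in V\mid 0<\pair\alpha x<1\text{ for all }\alpha>0\}.
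\]
Two points of the building have a $G(L)$-invariant relative position, given on $V$ by $\inv(x,y)=(y-x)^+$. For two points of $\Gr=G(L)/K$, we let $\inv(gK,g'K)$ be the dominant cocharacter $\mu$ with $g^{-1}g'\in Ku^\mu K$. The two notions are compatible. We abbreviate $u^\lambda K$ to $u^\lambda$.

Let $X_\lambda\subseteq\Gr$ be the closure of the cell $Iu^\lambda$. We write $\lambda'\trianglelefteq\lambda$ if $X_{\lambda'}\subseteq X_\lambda$. The torus $\widetilde T$, generated by $T$ and the loop rotations, preserves relative positions. It has a one-parameter subgroup that contracts each cell $Iu^\lambda$ to $u^\lambda$.

\subsection{Triangles}
We begin with a well-known form of the triangle inequality.

\begin{lemma}\label{lem:triangle}
For points $x,y,z$ of the building and $v\in W$, we have
\[
v^{-1}\bigl(\inv(x,z)-\inv(x,y)\bigr)\leq\inv(y,z).
\]
In particular, $\pair\rho{\inv(\cdot,\cdot)}$ is a metric.
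\end{lemma}
\begin{proof}
Cut the geodesic from $y$ to $z$ into finitely many segments, each contained in a Weyl cone with apex $x$. Along a segment of relative length $r$, the vector $\inv(x,\cdot)$ changes by a $W$-conjugate of $r\inv(y,z)$. So the total change lies in the convex hull of $W\inv(y,z)$.
\end{proof}

Let $\mathcal T$ be the set of triples $(\lambda,\mu,\nu)$ of dominant cocharacters such that the irreducible representation $V_\nu$ of the dual group occurs in $V_\lambda\otimes V_\mu$. We use the following known results.

\begin{theorem}\label{thm:satake}
Let $\lambda,\mu,\nu$ be dominant cocharacters.
\begin{enumerate}[(a)]
\item Let $x,z\in\Gr$ with $\inv(x,z)=\nu$. Then
\[
\dim\{y\in\Gr\mid\inv(x,y)=\lambda,\ \inv(y,z)=\mu\}\leq\pair\rho{\lambda+\mu-\nu},
\]
with equality if $(\lambda,\mu,\nu)\in\mathcal T$.
\item The set $\mathcal T$ is closed under addition and contains $(\lambda,\mu,(\mu-\lambda^*)^+)$.
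\item Let $\gamma$ be a sum of positive coroots. If $\lambda$ and $\mu$ are sufficiently regular in terms of $\gamma$, then $(\lambda,\mu,\lambda+\mu-\gamma)\in\mathcal T$.
\end{enumerate}
\end{theorem}
Part (a) is the semismallness of convolution together with the geometric Satake equivalence \cite{MV07,Zhu17}. For (b) and (c), see \cite{PRV67,Kum10}. We need a small refinement of (a), which is related to \cite{And03}.

\begin{lemma}\label{lem:opencell}
If $(\lambda,\mu,\nu)\in\mathcal T$, then $\{y\in U(\mathcal O)u^\lambda\mid\inv(y,u^\nu)=\mu\}$ has dimension $\pair\rho{\lambda+\mu-\nu}$.
\end{lemma}
\begin{proof}
The upper bound is Theorem~\ref{thm:satake}(a). By the same result, the variety of pairs $(y,z)\in Ku^\lambda\times Ku^\nu$ with $\inv(y,z)=\mu$ has an irreducible component $Y$ of dimension $\pair\rho{\lambda+\mu-\nu}+\dim Ku^\nu$. As $K$ is connected, $Y$ is $K$-stable and surjects onto both factors.

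The orbits $U(\mathcal O)u^\lambda$ and $U(\mathcal O)u^\nu$ are open in these factors. So their product meets $Y$ in a dense open subset, which is $U(\mathcal O)$-stable. Its fibre over $z=u^\nu$ has the required dimension.
\end{proof}

\subsection{Length positivity and the quantum Bruhat graph}
Following \cite{Sch22}, the length functional of $x=wu^\mu$ is
\[
\ell(x,\alpha)=\pair\alpha\mu+\Phi^+(\alpha)-\Phi^+(w\alpha).
\]
The set $\LP(x)$ of \emph{length positive} elements consists of all $v\in W$ with $\ell(x,v\alpha)\geq0$ for all $\alpha>0$. One has $\LP(x^{-1})=w\LP(x)w_0$.

The quantum Bruhat graph \cite{BFP99} has vertex set $W$. For $\alpha>0$, there is an edge $v\to vs_\alpha$ of weight $0$ if $\ell(vs_\alpha)=\ell(v)+1$, and one of weight $\alpha^\vee$ if $\ell(vs_\alpha)=\ell(v)+1-\pair{2\rho}{\alpha^\vee}$. All shortest paths from $v$ to $v'$ have the same total weight $\wt(v\Rightarrow v')$, by \cite{Pos05}. Schremmer's formula for generic Newton points has the following companion for Demazure products.

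\begin{theorem}[\cite{Sch24}; see also \cite{HN21}]\label{thm:demazure}
Let $x_i=w_iu^{\mu_i}$ for $i=1,2$. Choose $v_i\in\LP(x_i)$ such that the distance from $v_1$ to $w_2v_2$ in the quantum Bruhat graph is minimal. Then
\[
x_1*x_2=w_1v_1\,u^{v_1^{-1}\mu_1+v_2^{-1}\mu_2-\wt(v_1\Rightarrow w_2v_2)}\,v_2^{-1}.
\]
\end{theorem}

For $\lambda\in X_*(T)$, let $v_\lambda\in W$ be the element such that $v_\lambda^{-1}(\lambda-x)$ is dominant for $x\in\mathfrak a$. Equivalently, $\pair{v_\lambda\alpha}\lambda\geq\Phi^+(v_\lambda\alpha)$ for all $\alpha>0$. Put $a_\lambda=v_\lambda w_0$. Counting affine roots gives
\begin{equation}\label{eq:length}
\ell(\lambda):=\dim X_\lambda=\sum_{\alpha\in\Phi}\max\bigl(0,\pair\alpha\lambda-\Phi^+(\alpha)\bigr)=\pair{2\rho}{\lambda^+}-\ell(a_\lambda).
\end{equation}

\begin{corollary}\label{cor:generic}
Let $\lambda,\nu\in X_*(T)$ and $\delta=(\lambda^+)^*+\nu^+-\wt(a_\lambda\Rightarrow v_\nu)$. Then $\delta$ is the largest value of $\inv(y,u^\nu)$ for $y\in Iu^\lambda$, and $\lambda+a_\lambda\delta\trianglelefteq\nu$.
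\end{corollary}
\begin{proof}
The element $x_\lambda=u^\lambda v_\lambda$ satisfies $\ell(x_\lambda,\alpha)>0$ for all $\alpha>0$. So it is maximal in $x_\lambda W$, and we have $\LP(x_\lambda)=\{1\}$ and $\LP(x_\lambda^{-1})=\{a_\lambda\}$. Theorem~\ref{thm:demazure} gives $x_\lambda^{-1}*x_\nu=w_0u^\delta$. This element is again maximal in its right $W$-coset, so $\delta$ is dominant. It indexes the largest Iwahori double coset meeting $x_\lambda^{-1}Ix_\nu$, which proves the first claim.

The Demazure product equals $x_\lambda^{-1}x'$ for some $x'\leq x_\nu$. Then $x'=x_\lambda w_0u^\delta=u^{\lambda+a_\lambda\delta}a_\lambda$, which proves the second claim.
\end{proof}

\subsection{Passing to smaller Schubert varieties}
The next two lemmas are needed only for the exact formula.

\begin{lemma}\label{lem:degenerate}
Suppose that $\{y\in X_\lambda\mid\inv(y,u^\nu)\preceq\mu\}$ has dimension at least $r\geq0$, and let $z\trianglelefteq\nu$. Then there is $\lambda'\trianglelefteq\lambda$ with $\ell(\lambda')\geq r$ and $(z-\lambda')^+\preceq\mu$.
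\end{lemma}
\begin{proof}
The projection $\{(y,y')\in X_\lambda\times X_\nu\mid\inv(y,y')\preceq\mu\}\to X_\nu$ is proper and $I$-equivariant. Its fibres over the dense cell have dimension at least $r$, hence so does the fibre $S$ over $u^z$. Choose $\lambda'\trianglelefteq\lambda$ with $\dim(S\cap Iu^{\lambda'})\geq r$. Since $S$ is closed and $\widetilde T$-stable, it contains $u^{\lambda'}$.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $\fx\in\mathfrak a$, and let $m$ be the least distance from a number $\pair\alpha\fx$, $\alpha\in\Phi$, to $\mathbb Z$. Put $s(\lambda)=(\fx-\lambda)^+$. For $\lambda'\trianglelefteq\lambda$ and a fundamental weight $\omega$, one of the following holds:
\begin{enumerate}[(1)]
\item $a_{\lambda'}\omega=a_\lambda\omega$ and $\pair{a_\lambda\omega}{\lambda'}=\pair{a_\lambda\omega}\lambda$;
\item $\pair\omega{s(\lambda')}\leq\pair\omega{s(\lambda)}-m$.
\end{enumerate}
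\end{lemma}
\begin{proof}
Write $x=\fx-\lambda$ and $x'=\fx-\lambda'$. The number $\pair\omega{s(\lambda)}$ is the maximum of $\pair\chi x$ over $\chi\in W\omega$, and it is attained at $\chi=a_\lambda\omega$. In particular, (1) implies $\pair\omega{s(\lambda')}=\pair\omega{s(\lambda)}$, and the assertion is transitive.

So we may assume that $\lambda'$ is the reflection of $\lambda$ in a wall separating $\lambda$ from $\mathfrak a$. Then there are a root $\alpha$, an integer $n\geq1$ and a real number $m'\geq m$ with
\[
x=x'+n\alpha^\vee,\qquad s_\alpha x=x'-m'\alpha^\vee.
\]
Let $\chi=a_{\lambda'}\omega$. If $\pair\chi{\alpha^\vee}\neq0$, then one of $\pair\chi x$ and $\pair\chi{s_\alpha x}$ is at least $\pair\chi{x'}+m$. This gives (2).

Otherwise $\pair\chi x=\pair\chi{x'}$. If $\chi=a_\lambda\omega$, we get (1). If not, there is a root $\beta$ with $\pair\beta x>0$ and $\pair\chi{\beta^\vee}<0$. As $\pair\beta x\geq m$, we have $\pair{s_\beta\chi}x\geq\pair\chi x+m$, and (2) follows.
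\end{proof}

\section{$\varphi$-conjugacy classes}\label{sec:phi}
Fix $b\in G(L)$. Its Kisin varieties depend, up to isomorphism, only on its $\varphi$-conjugacy class. We write $y^\dagger=b\varphi(y)$, both on $\Gr$ and on the building, where $\varphi$ acts on $V$ as $p\sigma$. Then
\[
C_\mu(b)=\{y\in\Gr\mid\inv(y,y^\dagger)=\mu\},\qquad\inv(x^\dagger,y^\dagger)=p\sigma\inv(x,y).
\]
We call $\inv(y,y^\dagger)$ the \emph{Hodge point} of $y$.

\subsection{Contracted subgroups}\label{sec:contracted}
Put $\psi(g)=b\varphi(g)b^{-1}$. A subgroup $H\subseteq K$ is \emph{contracted} if it has a filtration $H=H_0\supseteq H_1\supseteq\cdots$ by closed normal subgroups, cofinal with the $K_n$, such that $\psi(H_j)\subseteq H_{j+1}$. The bijectivity of the Lang map on such groups was used in \cite{PR09,CN22}. We draw the following consequence.

\begin{lemma}\label{lem:lang}
If $H$ is contracted and $y\in\Gr$, then
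\[
\dim\bigl(C_\mu(b)\cap Hy\bigr)=\dim\{y'\in Hy\mid\inv(y',y^\dagger)=\mu\}.
\]
\end{lemma}
\begin{proof}
Choose $j$ such that $H_j$ fixes $y$. The map $\Lambda(g)=\psi(g)^{-1}g$ is an automorphism of the variety $H/H_j$, with inverse $g\mapsto\psi^{j-1}(g)\cdots\psi(g)g$. We have
\[
\inv(gy,(gy)^\dagger)=\inv(gy,\psi(g)y^\dagger)=\inv(\Lambda(g)y,y^\dagger).
\]
So $\Lambda$ identifies the preimages of our two varieties under the orbit map $H/H_j\to Hy$. All fibres of this map have the same dimension.
\end{proof}

We now choose a point $\fx\in\overline{\mathfrak a}$, with parahoric subgroup $P$, and a contracted normal subgroup $H$ of $P$.

If $b$ is not tame, we take $\fx=0$, $P=K$ and $H=K_n$. Here we choose $r$ such that $bK_jb^{-1}\subseteq K_{j-r}$ for all $j>r$, and then $n$ with $(p-1)n>r$.

If $b$ is tame, we replace it by a $\varphi$-conjugate in $N_G(T)(L)$. The map $\dagger$ then has a unique fixed point $\fx=\fx_b$ on $V$. After $\varphi$-conjugating by $N_G(T)(L)$, we may assume $\fx\in\overline{\mathfrak a}$. Considering $T$ and the root subgroups, one sees that $\psi$ maps the Moy-Prasad subgroup $G_{\fx,r}$ into $G_{\fx,pr}$. So we can take for $H$ the pro-unipotent radical of $P$, which lies in $I\subseteq K$.

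In both cases put $\theta=\inv(\fx,\fx^\dagger)$. Thus $\theta=0$ if $b$ is tame.

\begin{proposition}\label{prop:strata}
There is a constant $c_0$, equal to $\#\Phi$ if $b$ is tame, with the following property. Let $y\in C_\mu(b)$ and $t=\inv(\fx,y)$. Then
\begin{enumerate}[(a)]
\item $v^{-1}(\mu-t^*)\leq p\sigma t+\theta$ for all $v\in W$, and
\item $\dim(C_\mu(b)\cap Py)\leq\pair\rho\mu-(p-1)\pair\rho t+c_0$.
\end{enumerate}
Moreover, $C_\mu(b)$ meets only finitely many $P$-orbits.
\end{proposition}
\begin{proof}
We have $\mu-t^*=\inv(y,y^\dagger)-\inv(y,\fx)$ and $\inv(\fx,y^\dagger)\leq\theta+p\sigma t$. So (a) follows from Lemma~\ref{lem:triangle}.

For (b), take any $y_1\in Py$, and put $\lambda=\inv(u^0,y_1)$ and $\nu=\inv(u^0,y_1^\dagger)$. By Lemma~\ref{lem:triangle},
\[
\pair\rho\lambda\leq\pair\rho{t+\fx},\qquad\pair\rho\nu\geq\pair\rho{pt-\theta-\fx}.
\]
Since $H\subseteq K$, Lemma~\ref{lem:lang} and Theorem~\ref{thm:satake}(a) give
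\[
\dim(C_\mu(b)\cap Hy_1)\leq\pair\rho{\lambda+\mu-\nu}\leq\pair\rho\mu-(p-1)\pair\rho t+\pair{2\rho}\fx+\pair\rho\theta.
\]
The $H$-orbits in $Py$ are the fibres of a map to a homogeneous space under $P/H$. Adding $\dim P/H$ therefore gives (b). If $b$ is tame, that homogeneous space is a partial flag variety, of dimension at most $\#\Phi/2$. As $\pair{2\rho}\fx\leq\#\Phi/2$, we may take $c_0=\#\Phi$.

Finally, Lemma~\ref{lem:triangle} gives $(p-1)\pair\rho t\leq\pair\rho{\theta+\mu}$, so $t$ is bounded. The class of $y$ in $\pi_1(G)$ is determined up to the finite kernel of $p\sigma-1$. This leaves finitely many orbits.
\end{proof}

\subsection{Positive elements}
By Proposition~\ref{prop:strata}, we should minimize $\pair\rho t$ subject to one inequality for each $v\in W$. We consider the point where this inequality, with $\theta=0$, becomes an equality.

\begin{definition}
For $v\in W$ and $\mu\in V$, let $t_v(\mu)\in V$ be the unique solution $t$ of
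\[
p\sigma t=v^{-1}(\mu-t^*),
\]
and put $d_v(\mu)=\pair\rho\mu-(p-1)\pair\rho{t_v(\mu)}$. If a root $\alpha>0$ satisfies $\pair{v\alpha}{\mu-t_v(\mu)^*}<0$, we call $vs_\alpha$ an \emph{adjustment} of $v$. If there is no such root, i.e.\ if $t_v(\mu)$ is dominant, we call $v$ \emph{positive} for $\mu$.
\end{definition}

These notions are modelled on those for root functionals in \cite{Sch22}. The difference is that our functional $\mu-t_v(\mu)^*$ itself changes with $v$.

Put $A_v=p\sigma-v^{-1}w_0$ and $g_v=\sigma^{-1}v^{-1}w_0$. Then
\[
t_v(\mu)=A_v^{-1}v^{-1}\mu,\qquad A_v^{-1}=\sum_{j\geq0}p^{-j-1}g_v^j\sigma^{-1}.
\]
Hence $t_v(\mu)=w_0\sum_{j\geq1}p^{-j}(w_0\sigma^{-1}v^{-1})^j\mu$. Comparing with \eqref{eq:d}, we get
\[
d(\mu)=\min_{v\in W}d_v(\mu),\qquad d_1(\mu)=\pair{2\rho}\mu/(p+1).
\]
Let $\xi_v$ be the linear form $\rho\circ A_v^{-1}$. In particular, $\xi_1=\rho/(p+1)$.

\begin{lemma}\label{lem:adjust}
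Assume $p\geq h$.
\begin{enumerate}[(a)]
\item We have $\pair{\xi_v}{\alpha^\vee}>0$ for all $v\in W$ and $\alpha>0$.
\item If $v'$ is an adjustment of $v$, then $d_{v'}(\mu)<d_v(\mu)$.
\item We have $d_v(\mu)=d(\mu)$ if and only if $v$ is positive for $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The coroot $g_v^j\sigma^{-1}\alpha^\vee$ has height at least $1-h$. Its height is positive whenever $g_v^j=1$, which happens for $j=0$ and for infinitely many other $j$. Thus
\[
\pair{\xi_v}{\alpha^\vee}>\frac1p-\frac{h-1}{p(p-1)}\geq0.
\]
(b) Let $v'=vs_\alpha$, $t=t_v(\mu)$ and $t'=t_{v'}(\mu)$. Then
\[
A_{v'}(t'-t)=(v')^{-1}(\mu-t^*)-v^{-1}(\mu-t^*)=-\pair{v\alpha}{\mu-t^*}\,\alpha^\vee.
\]
Applying $\xi_{v'}$ gives $\pair\rho{t'-t}>0$.

(c) By (b), every minimizing element is positive. Conversely, let $v$ be positive and $t=t_v(\mu)$. Then $p\sigma t=(\mu-t^*)^+$, so $(v')^{-1}\mu\leq A_{v'}t$ for all $v'\in W$. Applying $\xi_{v'}$ gives $d_v(\mu)\leq d_{v'}(\mu)$.
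\end{proof}

\begin{example}
Let $G=\GL_3$, $\sigma=1$, $p\geq3$ and $\mu=(n,0,0)$. The transposition $v=(2\,3)$ is positive, with $t_v(\mu)=\frac n{p^3-1}(p^2,p,1)$. The three growth rates in the introduction are all different:
\[
d(\mu)=\frac{(p+2)n}{p^2+p+1},\qquad D(\mu)=\frac{2n}{p+2},\qquad d_1(\mu)=\frac{2n}{p+1}.
\]
\end{example}

\section{Dimension estimates}
\subsection{Proof of Theorem~\ref{thm:open}}\label{sec:open}
Suppose $C_\mu(b)\neq\emptyset$, and apply Proposition~\ref{prop:strata} to a $P$-orbit on which its dimension is attained. Part (a) of the proposition reads $v^{-1}\mu\leq A_vt+\theta$. If $\xi_v$ is non-negative on positive coroots, we get $\pair\rho{t_v(\mu)}\leq\pair\rho t+\pair{\xi_v}\theta$. Hence
\[
\dim C_\mu(b)\leq d_v(\mu)+(p-1)\pair{\xi_v}\theta+c_0.
\]
This always applies to $v=1$. If $p\geq h$, it applies to all $v$ by Lemma~\ref{lem:adjust}(a). This proves parts (a) and (b) of the theorem, including the statement for tame $b$.

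We turn to (c). After $\varphi$-conjugating, we may assume $b\in B^-(L)$, say $b\in b_-u^\tau T(\mathcal O)$ with $b_-\in U^-(L)$. Choose $n$ such that $K_n$ is contracted. Choose a dominant cocharacter $\eta$ so regular that $u^\eta U(\mathcal O)u^{-\eta}\subseteq K_n$, and that $b_-$ fixes $u^\nu$ whenever $\nu-\eta$ is dominant.

Call a pair of cocharacters $(\lambda,\mu)$ \emph{good} if
\[
(\lambda-\eta,\ \mu,\ \nu-\eta)\in\mathcal T,\qquad\text{where }\nu=\tau+p\sigma\lambda.
\]
For a good pair, we have $(u^\lambda)^\dagger=u^\nu$. Apply Lemma~\ref{lem:opencell} to this triple and translate by $u^\eta$. We obtain a subvariety of $\{y\in K_nu^\lambda\mid\inv(y,u^\nu)=\mu\}$ of dimension $\pair\rho{\lambda+\mu-\nu}$. By Lemma~\ref{lem:lang},
\begin{equation}\label{eq:good}
\dim C_\mu(b)\geq\pair\rho\mu-(p-1)\pair\rho\lambda-\pair\rho\tau.
\end{equation}

It remains to find good pairs. Choose an integer $M\geq1$ with $t_v(MQ^\vee)\subseteq Q^\vee$ for all $v$. Let $Z$ be the connected centre of $G$. The subgroup
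\[
\Gamma=MQ^\vee+(p\sigma-1)X_*(Z)
\]
has finite index in $X_*(T)$. Each class modulo $\Gamma$ of compatible cocharacters has a representative
\[
\mu_0=\tau+(p\sigma-1)\lambda_0+\gamma,\qquad\lambda_0\in X_*(T),\ \gamma\in Q^\vee.
\]
Adding multiples of $2M\rho^\vee$ to $\gamma$ or $\lambda_0$ does not change the class. So we may first arrange $\gamma\geq0$, and then make $\lambda_0$ and $\mu_0$ as regular as we like. By Theorem~\ref{thm:satake}(c), the pair $(\lambda_0,\mu_0)$ is then good. Fix one such pair for each class.

If $\mu$ is compatible and sufficiently regular, we can write
\[
\mu=\mu_0+\mu_1+(p\sigma-1)\zeta,\qquad\mu_1\in MQ^\vee\text{ dominant},\ \zeta\in X_*(Z).
\]
By Lemma~\ref{lem:adjust}(c), there is a positive element $v$ for $\mu_1$, and $d_v(\mu_1)=d(\mu_1)$. Then $t=t_v(\mu_1)\in Q^\vee$ is dominant and $p\sigma t=(\mu_1-t^*)^+$. By Theorem~\ref{thm:satake}(b), we have $(t,\mu_1,p\sigma t)\in\mathcal T$, and so $(\lambda_0+t+\zeta,\mu)$ is good.

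Now \eqref{eq:good} bounds $\dim C_\mu(b)$ below by $d(\mu_1)$ minus a constant. Since $d(\mu)\leq d_v(\mu)=d(\mu_1)+d_v(\mu_0)$, and there are only finitely many $\mu_0$, part (c) follows.\qed

\subsection{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}
We first prove the upper bound. Call a dominant linear form $\xi$ on $V$ \emph{feasible} if
\[
\pair\xi{p\sigma t+t^*}\geq\pair{2\rho}t\qquad\text{for all dominant }t\in V.
\]
By linear programming duality, $D(\mu)$ is the minimum of $\pair\xi\mu$ over all feasible $\xi$.

We claim that the minimum is attained at some $\xi$ for which $\rho-\xi$ is dominant. In self-dual type, take $\xi=2\rho/(p+1)$. Under the other hypothesis, every fundamental weight is feasible. If a minimizer $\xi$ has coefficient greater than $1$ at a fundamental weight $\omega$, then $\pair\omega\mu\leq\pair\xi\mu$, and we can replace $\xi$ by $\omega$. This proves the claim.

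Let $\mu'\preceq\mu$, $y\in C_{\mu'}(b)$ and $t=\inv(\fx,y)$. By Proposition~\ref{prop:strata}(a), the vector $\gamma=p\sigma t+t^*+\theta-\mu'$ satisfies $\gamma\geq0$. Therefore
\begin{align*}
\pair\rho{\mu'}-(p-1)\pair\rho t&=\pair{2\rho}t-\pair\rho\gamma+\pair\rho\theta\\
&\leq\pair\xi{p\sigma t+t^*-\gamma}+\pair\rho\theta\\
&=\pair\xi{\mu'-\theta}+\pair\rho\theta\leq D(\mu)+\pair\rho\theta.
\end{align*}
By Proposition~\ref{prop:strata}(b), we get $\dim C_{\preceq\mu}(b)\leq D(\mu)+\pair\rho\theta+c_0$.

For the lower bound, choose a positive multiple $\zeta$ of $\rho^\vee$ such that $\theta\leq\zeta$ and such that every coset of $Q^\vee$ in $V$ contains a vector $x$ with $x^+\leq\zeta$. Since $\Phi$ is irreducible, there is $c'>0$ such that every dominant $x$ with $\pair{2\rho}x=c'$ satisfies $x\geq2\zeta$. If $b$ is tame, $\zeta$ and $c'$ depend only on $\Phi$.

Let $\mu$ be compatible with $D(\mu)\geq c'$, and let $t_0$ attain the maximum defining $D(\mu)$. Then $t_1=(1-c'/D(\mu))t_0$ is dominant and $t_1\leq t_0-2\zeta$. Choose a component of $\Gr$ on which the Hodge points are congruent to $\mu$ modulo $Q^\vee$. In it, choose $u^\lambda$ with $(\lambda-\fx-t_1)^+\leq\zeta$. The vector $t=(\lambda-\fx)^+$ satisfies
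\[
t\leq t_0-\zeta,\qquad\pair{2\rho}t\geq D(\mu)-c'-\pair{2\rho}\zeta.
\]
By Proposition~\ref{prop:strata}(a), all Hodge points on $Iu^\lambda$ are at most
\[
p\sigma t+t^*+\theta\leq\mu-(p+1)\zeta+\theta\leq\mu.
\]
Thus $Iu^\lambda\subseteq C_{\preceq\mu}(b)$. Its dimension is at least $\pair{2\rho}t-\#\Phi/2$ by \eqref{eq:length}. This proves non-emptiness and the lower bound if $D(\mu)\geq c'$. If $D(\mu)<c'$, the lower bound is trivial for a non-empty variety.\qed

\subsection{Finite flat models}\label{sec:flat}
We prove Corollary~\ref{cor:flat}. Let $e$ be the ramification index of $F$. Take $k=\overline{\mathbb F}_p$, $q=1$ and $G=\GL_n^f$, with $\sigma$ permuting the factors cyclically. By \cite[Section~2.1]{Kis09}, there is $b\in G(L)$ such that the reduced moduli space is the union of the $C_\mu(b)$ for which all entries of $\mu$ lie in $[0,e]$. For these $\mu$, we have $\pair{2\rho}\mu\leq ef\lfloor n^2/4\rfloor$.

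A simple \'etale $\varphi$-module has a basis in which $\varphi$ is given by a monomial matrix; apply \cite{Car09} to $\varphi^f$ on one factor. So we may assume that $b$ is block upper triangular with monomial diagonal blocks. Choose a $\sigma$-invariant cocharacter $\chi$ such that $b_s=\chi(s)b\chi(s)^{-1}$ tends to the block diagonal part $b_0$ as $s\to0$.

For $s\in k^\times$, we have $C_{\preceq\mu}(b_s)=\chi(s)C_{\preceq\mu}(b)$. Hence the $C_{\preceq\mu}(b_s)$ are the fibres of a projective family over $\mathbb A^1$. As $b_0$ is tame, semicontinuity of fibre dimension and Theorem~\ref{thm:open}(a) give
\[
\dim C_{\preceq\mu}(b)\leq\dim C_{\preceq\mu}(b_0)\leq\frac{\pair{2\rho}\mu}{p+1}+fn(n-1).
\]

For optimality take $b=1$, as in \cite{Car17}, and assume $e\geq p-2$. Put $m=\lfloor\frac{e-p+2}{p+1}\rfloor$ and $r=\lceil\frac m{p-1}\rceil$. In each factor, let $\lambda$ have $\lfloor n/2\rfloor$ entries $m+r$, followed by entries $r$. All entries of $p\lambda+\lambda^*$ lie in $[0,e]$. So the moduli space contains $Ku^\lambda$, which has dimension $fm\lfloor n^2/4\rfloor$.\qed

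\section{Generic Hodge points}\label{sec:exact}
In this section, $b\in N_G(T)(L)$ has image $wu^\tau$, and $\fx=\fx_b$ lies in the open alcove $\mathfrak a$. In the notation of Section~\ref{sec:contracted}, we have $P=I$, and the $H$-orbits are the cells $Iu^\lambda$. Put $\lambda^\dagger=w(\tau+p\sigma\lambda)$, so that $(u^\lambda)^\dagger=u^{\lambda^\dagger}$.

\begin{proposition}\label{prop:hodge}
The largest Hodge point on $X_\lambda$ is $\delta_b(\lambda)$, and $\lambda+a_\lambda\delta_b(\lambda)\trianglelefteq\lambda^\dagger$. In particular, $X_\lambda\subseteq C_{\preceq\mu}(b)$ if and only if $\delta_b(\lambda)\preceq\mu$, and $\lambda'\trianglelefteq\lambda$ implies $\delta_b(\lambda')\preceq\delta_b(\lambda)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lang}, the Hodge points on $Iu^\lambda$ are exactly the values $\inv(y,u^{\lambda^\dagger})$ for $y\in Iu^\lambda$. Since $\lambda^\dagger-\fx=pw\sigma(\lambda-\fx)$, we have $v_{\lambda^\dagger}=w\sigma(v_\lambda)$. Hence $(\lambda^\dagger)^+=\sigma(v_\lambda)^{-1}\tau+p\sigma\lambda^+$. Now apply Corollary~\ref{cor:generic}, and use that the varieties $C_{\preceq\mu}(b)$ are closed.
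\end{proof}

Thus Theorem~\ref{thm:exact} says that a non-empty $C_{\preceq\mu}(b)$ has a top-dimensional irreducible component which is a Schubert variety. We give a consequence and an example before the proof.

\begin{corollary}\label{cor:floor}
In the situation of Theorem~\ref{thm:exact}, let $G$ be semisimple and simply connected. If $\mu$ is sufficiently regular, then
\[
\dim C_{\preceq\mu}(b)=\max_{v\in W}\left(2\sum_\omega\left\lfloor\frac{\pair\omega{\mu-\sigma(v)^{-1}\tau+\wt(vw_0\Rightarrow w\sigma(v))}}{p+1}\right\rfloor-\ell(vw_0)\right),
\]
where $\omega$ runs through the fundamental weights.
\end{corollary}
\begin{proof}
For $v_\lambda=v$, the condition $\delta_b(\lambda)\preceq\mu$ says that $x=(\lambda^+)^*$ satisfies
\[
(p+1)x\leq\mu-\sigma(v)^{-1}\tau+\wt(vw_0\Rightarrow w\sigma(v)).
\]
The floors are the coordinates of the largest solution $x\in Q^\vee$. For sufficiently regular $\mu$, this solution is regular dominant, so $\lambda=vx^*$ does satisfy $v_\lambda=v$. Conclude by \eqref{eq:length}.
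\end{proof}

\begin{example}\label{ex:empty}
Let $(G,\sigma)$ be of self-dual type and $w=w_0$. Then $v_{\lambda^\dagger}=a_\lambda$, so
\[
\delta_b(\lambda)=(\lambda^\dagger-\lambda)^+=(p+1)(\fx-\lambda)^+\quad\text{in }V.
\]
The set $\{y\in Iu^\lambda\mid\inv(y,u^{\lambda^\dagger})\preceq\mu\}$ is closed in the cell and $\widetilde T$-stable, so it contains $u^\lambda$ if it is non-empty. Hence the Hodge point is constant on each cell.

For $\mathrm{PGL}_2$ with simple root $\alpha$ and $\pair\alpha\tau=-1$, we have $\pair\alpha\fx=1/(p+1)$. So $C_\mu(b)$ is empty unless $\pair\alpha\mu\equiv\pm1\pmod{p+1}$; compare \cite{Hel09}. But all odd values of $\pair\alpha\mu$ are compatible with $b$. For $p\geq5$, the conclusion of Theorem~\ref{thm:open}(c) therefore fails for this $b$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:exact}}
The inequality $\geq$ follows from Proposition~\ref{prop:hodge}. For the converse, let $c$ be the constant of Theorem~\ref{thm:closed} for tame elements, and put
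\[
N=3(c+\#\Phi).
\]
Suppose that $r=\dim C_{\preceq\mu}(b)\geq0$. Choose $\mu'\preceq\mu$ and $\lambda$ with $\dim(C_{\mu'}(b)\cap Iu^\lambda)=r$.

For any cocharacter $\lambda'$, write $s(\lambda')=(\fx-\lambda')^+=\inv(\fx,u^{\lambda'})^*$. As $\sigma t=t^*$ on $V$, Proposition~\ref{prop:strata}(a) gives
\begin{equation}\label{eq:crude}
\delta_b(\lambda')\leq(p+1)s(\lambda').
\end{equation}
In particular, $\gamma=(p+1)s(\lambda)-\mu'$ satisfies $\gamma\geq0$.

We first bound $\gamma$. By Theorem~\ref{thm:closed} and Proposition~\ref{prop:strata}(b),
\[
\frac{\pair{2\rho}\mu}{p+1}-c\leq r\leq\frac{\pair{2\rho}{\mu'}}{p+1}-\frac{p-1}{p+1}\pair\rho\gamma+\#\Phi.
\]
Hence $\pair\rho\gamma\leq N$. Thus every fundamental weight $\omega$ satisfies
\begin{equation}\label{eq:excess}
(p+1)\pair\omega{s(\lambda)}-N\leq\pair\omega{\mu'}.
\end{equation}

Next we pass to a smaller cell. By Lemma~\ref{lem:lang}, the variety $\{y\in X_\lambda\mid\inv(y,u^{\lambda^\dagger})\preceq\mu'\}$ has dimension at least $r$. By Proposition~\ref{prop:hodge}, the cocharacter $z=\lambda+a_\lambda\delta_b(\lambda)$ satisfies $z\trianglelefteq\lambda^\dagger$. So Lemma~\ref{lem:degenerate} provides $\lambda'\trianglelefteq\lambda$ with
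\[
\ell(\lambda')\geq r,\qquad(z-\lambda')^+\preceq\mu'.
\]
It suffices to show $\delta_b(\lambda')\preceq\mu'$. The two sides have the same class in $\pi_1(G)$, so we only need to compare them on each fundamental weight $\omega$. We apply Lemma~\ref{lem:drop}, where $m\geq N/(p+1)$ by genericity.

In case (1) of that lemma, we have
\[
\pair\omega{\mu'}\geq\pair{a_\lambda\omega}{z-\lambda'}=\pair{a_\lambda\omega}{z-\lambda}=\pair\omega{\delta_b(\lambda)}\geq\pair\omega{\delta_b(\lambda')}.
\]
In case (2), the estimates \eqref{eq:crude} and \eqref{eq:excess} give
\[
\pair\omega{\delta_b(\lambda')}\leq(p+1)\pair\omega{s(\lambda')}\leq(p+1)\pair\omega{s(\lambda)}-N\leq\pair\omega{\mu'}.
\]
So $\delta_b(\lambda')\preceq\mu$ and $\ell(\lambda')\geq r$, as required.\qed

\begin{thebibliography}{Kum10}
\bibitem[And03]{And03} J.~Anderson, \emph{A polytope calculus for semisimple groups}, Duke Math. J. 116 (2003).
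\bibitem[BFP99]{BFP99} F.~Brenti, S.~Fomin and A.~Postnikov, \emph{Mixed Bruhat operators and Yang-Baxter equations for Weyl groups}, Int. Math. Res. Not. (1999).
\bibitem[Car09]{Car09} X.~Caruso, \emph{Sur la classification de quelques $\varphi$-modules simples}, Mosc. Math. J. 9 (2009).
\bibitem[Car17]{Car17} X.~Caruso, \emph{Estimation des dimensions de certaines vari\'et\'es de Kisin}, J. reine angew. Math. 723 (2017).
\bibitem[CN22]{CN22} M.~Chen and S.~Nie, \emph{Connectedness of Kisin varieties associated to absolutely irreducible Galois representations}, J. reine angew. Math. 785 (2022).
\bibitem[HN21]{HN21} X.~He and S.~Nie, \emph{Demazure product of the affine Weyl groups}, arXiv:2112.06376.
\bibitem[Hel09]{Hel09} E.~Hellmann, \emph{On the structure of some moduli spaces of finite flat group schemes}, Mosc. Math. J. 9 (2009).
\bibitem[Ima11]{Ima11} N.~Imai, \emph{Ramification and moduli spaces of finite flat models}, Ann. Inst. Fourier 61 (2011).
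\bibitem[Kis09]{Kis09} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. 170 (2009).
\bibitem[Kum10]{Kum10} S.~Kumar, \emph{Tensor product decomposition}, Proceedings of the ICM, Hyderabad (2010).
\bibitem[MV07]{MV07} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).
\bibitem[PR09]{PR09} G.~Pappas and M.~Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Mosc. Math. J. 9 (2009).
\bibitem[PRV67]{PRV67} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967).
\bibitem[Pos05]{Pos05} A.~Postnikov, \emph{Quantum Bruhat graph and Schubert polynomials}, Proc. Amer. Math. Soc. 133 (2005).
\bibitem[Sch22]{Sch22} F.~Schremmer, \emph{Generic Newton points and cordial elements}, arXiv preprint (2022).
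\bibitem[Sch24]{Sch24} F.~Schremmer, \emph{Affine Bruhat order and Demazure products}, Forum Math. Sigma 12 (2024), arXiv:2205.02633.
\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. 24 (2017).
\end{thebibliography}
\end{document}
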